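\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\opt}{Opt}
\DeclareMathOperator{\sdp}{SDP}
\DeclareMathOperator{\code}{code}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{\bfseries Tight Approximability of Max-CSPs\\ with Many Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Raghavendra's theorem for constraint satisfaction problems with a growing number of cardinality constraints. Fix any Max-CSP over a finite domain and a vector $\pi$ of proportions. Suppose that the variables are divided into large parts, each of which must take its values in the proportions $\pi$. We show that there is a computable constant $\alpha$ such that this problem can be approximated within $\alpha-\eps$ in polynomial time, and is UG-hard to approximate within $\alpha+\eps$, already with $n^{\eta}$ parts for any $\eta>0$.

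For Boolean predicates we also allow arbitrary parts and cardinalities. If some predicate restricts to an AND of two literals, then every constant ratio is NP-hard. In all other cases there is again a computable, positive and tight ratio. The corresponding question for a single cardinality constraint remains open.
\end{abstract}

\section{Introduction}

In a Max-CSP we are given weighted local constraints on variables over a finite domain, and we look for an assignment of maximum value. Under Khot's Unique Games Conjecture (UGC) \cite{Kho02}, the approximability of these problems is understood. For example, the ratio $\alpha_{GW}\approx 0.878$ of Goemans and Williamson \cite{GW95} is optimal for Max-Cut \cite{KKMO07}. More generally, Raghavendra \cite{Rag08} showed that the optimal ratio of every Max-CSP is the integrality ratio of a basic semidefinite program (SDP). A proof of the UGC has recently been announced \cite{OAI26}. We do not rely on it, and we call a problem UG-hard if it is NP-hard under the conjecture.

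Much less is known when the assignment must also obey \emph{cardinality constraints}, which prescribe how often each value is used. For one such constraint, Raghavendra and Tan \cite{RT12} gave an algorithm based on the Lasserre hierarchy, and Austrin, Benabbas and Georgiou \cite{ABG16} refined it to a $0.8776$-approximation for Max-Bisection. Austrin and Stankovi\'c \cite{AS19} showed that for the worst cardinality, Max-Cut and Max-$2$-Sat are UG-hard within $\approx0.858$ and $\approx0.929$. These numbers agree with the numerically computed ratios of \cite{RT12}. They ended their paper by asking whether Raghavendra's theorem extends to all cardinality-constrained Max-CSPs.

Progress on this question has been partial. Raghavendra and Tan turn Lasserre integrality gaps into dictatorship tests, but not into hardness results. Ghoshal and Lee \cite{GL23} turn them into hardness for Boolean predicates. They assume the Small-Set Expansion Hypothesis, and they lose a factor $\log^2(1/\mu)$ in the cardinality $\mu$, as well as a factor depending on the arity. Brakensiek, Huang, Potechin and Zwick \cite{BHPZ25} showed that the approach of \cite{RT12,ABG16} cannot reach $\alpha_{GW}$ for Max-Bisection, and they list the general question as open.

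In this paper the variables are partitioned into \emph{parts}, and each part has its own cardinality constraint. Makarychev, Pittu and Vakilian \cite{MPV25} studied Max-Cut in this model. They obtained the ratio $0.858$ for a constant number of parts, and $1/2$ for an arbitrary number. Our question is the following.
\begin{quote}
\begin{center}
Does every Max-CSP with many cardinality constraints have a tight approximation ratio, given by an SDP?
\end{center}
\end{quote}

\paragraph{Our results}
A \emph{language} is a finite set of payoff functions with values in $[0,1]$. Our first theorem applies to every language. As in \cite{RT12,AS19}, the proportions of the values are fixed.

\begin{thm}\label{thm:fixed}
Let $\Lambda$ be a language over a finite domain, and let $\pi$ be a rational probability vector on that domain. There is a computable number $\alpha$ such that the following hold for all $\eps,\eta>0$, for instances in which every part has proportions $\pi$.
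\begin{itemize}
\item There are a constant $n_0$ and a polynomial-time $(\alpha-\eps)$-approximation algorithm for instances with any number of parts, each of size at least $n_0$.
\item It is UG-hard to approximate within $\alpha+\eps$, even with at most $n^\eta$ parts of equal size. If the Exponential Time Hypothesis (ETH) also holds, then no polynomial-time algorithm achieves $\alpha+\eps$ even with $(\log n)^{O(1)}$ parts.
\end{itemize}
\end{thm}

In the Boolean case we can remove all restrictions on the parts and on the cardinalities. We say that a predicate \emph{contains AND} if all but two of its arguments can be fixed so that exactly one of the four remaining assignments is accepted.

\begin{thm}\label{thm:boolean}
Let $\Lambda$ be a finite set of Boolean predicates, and allow arbitrary parts and cardinalities.
\begin{itemize}
\item If some predicate in $\Lambda$ contains AND, then it is NP-hard to approximate within any positive constant.
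\item Otherwise there is a computable $\alpha>0$ such that, for every $\eps>0$, the problem has a polynomial-time $(\alpha-\eps)$-approximation algorithm and is UG-hard to approximate within $\alpha+\eps$.
\end{itemize}
\end{thm}

The second case covers Max-Cut, Max-$k$-Vertex-Cover, and Max-$r$-Sat and Max-$r$-Lin for every $r$. Max-Di-Cut, another problem raised in \cite{AS19}, falls in the first case. It does have a tight ratio under the convention of \cite{MPV25} that at most half of each part is selected.

\begin{thm}\label{thm:submodular}
Let $\Lambda$ be a Boolean language of submodular payoff functions. For instances in which each part prescribes the value $1$ to at most half of its variables, the conclusion of the second case of Theorem~\ref{thm:boolean} holds.
\end{thm}

In all three theorems $\alpha$ is the integrality ratio of one SDP, defined in Section~\ref{sec:sdp}. It is computable to any given precision, but we do not give closed forms. The algorithms are randomized and their guarantees hold in expectation. They apply to a single constraint as a special case, but the hardness results need a growing number of parts. \emph{We therefore do not settle the question of \cite{AS19} for a single constraint.}

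\paragraph{Overview of proof ideas}
A part of bounded size is a variable over a larger finite domain, so Raghavendra's theorem applies to it. A large part with fixed proportions can be cut at random into bounded blocks with the same proportions, since any solution nearly respects the blocks. Conversely, small parts can be enlarged by cloning variables. Together these observations give Theorem~\ref{thm:fixed}.

The main work is in the other two theorems. A part that asks for a single $1$ among many variables cannot be cut, and it behaves like a variable over an unbounded alphabet. In an SDP solution, only boundedly many of its variables equal $1$ with noticeable probability. We keep these \emph{heavy} variables, and replace the \emph{light} ones by a bounded number of \emph{fillers}, each of which stands for a random light variable.

The difficulty is that the SDP may earn its value from correlations between a light variable and its heavy neighbours. Replacing light variables by fillers destroys these correlations. To get a tight ratio, we must show that the resulting loss already occurs with bounded parts. We do so with a constant-size gadget. In it, the SDP can force the neighbours of the chosen filler into any desired state, while changing only a small fraction of all parts. An actual assignment cannot do this: whichever filler it chooses, the neighbours look like an independent sample.

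We use the theorems of Raghavendra \cite{Rag08} and of Raghavendra and Steurer \cite{RS09} as black boxes. Random splitting of a cardinality constraint is familiar from submodular optimization (e.g.\ \cite{BHZ13}), and random correction of cardinalities appears in \cite{RT12,MPV25}. Cloning is standard; see \cite{KOS19} for a use with cardinality constraints. The vectors in our gadget follow the construction of SDP solutions from pairwise independence in \cite{BGMT12}.

\paragraph{Organization}
Section~\ref{sec:prelim} defines the problems and the relaxation. Section~\ref{sec:hardness} contains the hardness results. Section~\ref{sec:algorithm} gives the algorithms and completes the proofs of the three theorems. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}
The domain is $[q]$, or $\{0,1\}$ in the Boolean case. A \emph{histogram} $h$ is a vector of nonnegative integers indexed by the domain, and $|h|$ is the sum of its entries. For a Boolean string $y$, we write $y^{\oplus i}$ for $y$ with coordinate $i$ flipped. The language $\Lambda$ is fixed, its payoffs are rational, and $r$ denotes its largest arity. As usual we treat SDPs of polynomial size as exactly solvable, since the numerical error can be made exponentially small.

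\subsection{Problem Definitions}

\begin{defn}
An \emph{instance} $\cF$ has a set of $n$ variables and a list of constraints. A constraint $e$ has a weight $w_e\ge0$ and applies a payoff function $P_e\in\Lambda$ to a tuple of distinct variables. The variables are partitioned into \emph{parts}, and each part $U$ has a histogram $k_U$ with $|k_U|=|U|$.

A \emph{configuration} of $U$ is an assignment to $U$ that uses each value $b$ exactly $k_{U,b}$ times. An assignment $x$ is \emph{feasible} if it gives every part a configuration. Its value is $\sum_e w_eP_e(x)$, and $\opt(\cF)$ is the largest value of a feasible assignment.
\end{defn}

An instance is \emph{transversal} if no constraint has two variables in the same part. We use three classes of instances:
\begin{itemize}
\item $\cC_\pi$, the transversal instances with $k_U=\pi|U|$ for all $U$;
\item $\cC_{\rm all}$, all Boolean instances;
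\item $\cC_{\rm half}$, the Boolean instances with $k_{U,1}\le|U|/2$ for all $U$.
\end{itemize}

\begin{defn}
A Boolean language is \emph{subadditive} if each of its payoff functions satisfies
\begin{equation}\label{eq:subadd}
P(z)\le P(y)+\sum_{i:\,y_i\ne z_i}P(y^{\oplus i})
\end{equation}
for all $y,z$. It is \emph{upward subadditive} if \eqref{eq:subadd} holds whenever $y\le z$.
\end{defn}

\begin{lemma}\label{lem:subadd}
A set of predicates, none of which contains AND, is subadditive. A language of submodular payoff functions is upward subadditive.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:subadd} fails for a predicate $P$. Then $P(z)=1$ and all terms on the right are $0$. Among the accepted points of the subcube spanned by $y$ and $z$, let $z'$ be one closest to $y$. It differs from $y$ in at least two coordinates. Flipping one or both of two such coordinates gives three points closer to $y$, which are rejected. So $P$ contains AND.

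For submodular $P\ge0$ and $y\le z$ we have $P(z)-P(y)\le\sum_{i:\,y_i\ne z_i}(P(y^{\oplus i})-P(y))$, which implies \eqref{eq:subadd}.
\end{proof}

\subsection{The Semidefinite Relaxation}\label{sec:sdp}
We use the basic SDP with every part treated as one variable. The following form of it is convenient.

\begin{defn}\label{def:sdp}
An \emph{SDP solution} consists of a unit vector $v_0$ and the following data.
\begin{itemize}
\item For each part $U$, a random variable $X_U$ with finite range, called its \emph{seed}, which determines a configuration of $U$. In addition, a linear map $\Phi_U$ from functions of $X_U$ to vectors, with $\Phi_U(1)=v_0$.
\item For each constraint $e$, a coupling $\mu_e$ of the seeds of the parts that meet $e$. For any two such parts $U,U'$, possibly equal, and all functions $f,g$, we require
\begin{equation}\label{eq:sdp}
\E_{\mu_e}[f(X_U)g(X_{U'})]=\langle\Phi_Uf,\Phi_{U'}g\rangle .
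\end{equation}
\end{itemize}
Its value is $\sum_ew_e\E_{\mu_e}[P_e]$, and $\sdp(\cF)$ is the largest such value.
\end{defn}

Restricting $\Phi_U$ to functions of the configuration shows that we may always take the seed to be the configuration itself. This gives the usual basic SDP, with one vector for each configuration of each part. Clearly $\sdp(\cF)\ge\opt(\cF)$. The program can be exponentially large, and we only solve it when it has polynomial size. For a class $\cC$, let
\[
\alpha(\cC)=\inf_{\cF\in\cC}\frac{\opt(\cF)}{\sdp(\cF)},
\]
where $0/0$ is read as $1$. Let $\alpha_m(\cC)$ be the same infimum over instances whose parts have size at most $m$. Then $\alpha_m(\cC)$ decreases to $\alpha(\cC)$. The constants in Theorems \ref{thm:fixed}, \ref{thm:boolean} and \ref{thm:submodular} are $\alpha(\cC_\pi)$, $\alpha(\cC_{\rm all})$ and $\alpha(\cC_{\rm half})$, respectively.

For an ordinary Max-CSP, Definition~\ref{def:sdp} with variables in place of parts and values in place of configurations is the basic SDP.

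\begin{thm}[\cite{Rag08,RS09}]\label{thm:rag}
Let $\Gamma$ be a language over a finite domain, and let $\alpha_\Gamma$ be the infimum of $\opt(J)/\sdp(J)$ over ordinary Max-CSP instances $J$ over $\Gamma$. For every $\eps>0$:
\begin{itemize}
\item a polynomial-time algorithm finds an assignment of expected value at least $(\alpha_\Gamma-\eps)\sdp(J)$;
\item $\alpha_\Gamma$ can be computed to within $\eps$, given $\Gamma$ and $\eps$;
\item it is UG-hard to approximate $\opt(J)$ within $\alpha_\Gamma+\eps$.
\end{itemize}
\end{thm}

The cited papers state these results with an additive error, for total weight $1$. The form above follows because, after deleting identically zero constraints, a random assignment has value at least a positive constant depending only on $\Gamma$.

\section{Hardness Reduction}\label{sec:hardness}

We begin with parts of bounded size.

\begin{lemma}\label{lem:bounded}
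Let $\cC$ be one of the three classes, and fix $m$. The three conclusions of Theorem~\ref{thm:rag} hold, with the constant $\alpha_m(\cC)$, for the instances in $\cC$ whose parts have size at most $m$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the set of histograms of size at most $m$ that are allowed in $\cC$. Let $D$ be the set of tuples that contain one string with histogram $h$ for each $h\in\mathcal H$. An element of $D$ has finitely many \emph{positions}, each holding a value of the original domain. Let $\Gamma$ consist of all payoff functions over $D$ that apply some $P\in\Lambda$ to distinct positions of their arguments, using at least one position from each argument. For $\cC=\cC_\pi$ we require exactly one position from each argument.

An instance $J$ over $\Gamma$ expands to an instance $\cF\in\cC$, with one part for each variable of $J$ and each $h\in\mathcal H$. We have $\opt(\cF)=\opt(J)$. Also $\sdp(\cF)\ge\sdp(J)$, because the parts that come from one variable can share its seed.

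Conversely, an instance $\cF\in\cC$ with parts of size at most $m$ gives an instance over $\Gamma$ with one variable for each part $U$, of which only the component $k_U$ is ever read. This instance has the same optimum and the same SDP value as $\cF$.

Hence $\alpha_\Gamma=\alpha_m(\cC)$, and the two translations transfer Theorem~\ref{thm:rag}.
\end{proof}

Since $\alpha_m(\cC)\to\alpha(\cC)$, each of the three classes is UG-hard to approximate within $\alpha(\cC)+\eps$.

\subsection{Hardness with Few Large Parts}

Given an instance $\cF$ and a positive integer $T_U$ for each part, define $\cF^T$ as follows. Replace every variable of $U$ by $T_U$ clones, which together form one part with histogram $T_Uk_U$. Replace every constraint by its copies on all tuples of clones, and divide its weight equally among them.

\begin{lemma}\label{lem:clone}
If $\cF$ is transversal, then $\opt(\cF^T)=\opt(\cF)$ and $\sdp(\cF^T)\ge\sdp(\cF)$.
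\end{lemma}
\begin{proof}
Giving each clone the value of its original shows that neither quantity decreases. Now take a feasible assignment $x$ of $\cF^T$, and let $p_{i,b}$ be the fraction of the clones of $i$ that have value $b$. For each part $U$, the matrix $(p_{i,b})_{i\in U,\,b}$ has row sums $1$ and column sums $k_{U,b}$. The transportation polytope is integral, so there is a distribution on configurations of $U$ with these marginals. Sample the parts independently from these distributions. By transversality the variables of each constraint are independent, so the expected value equals the value of $x$.
\end{proof}

\begin{thm}\label{thm:few}
The hardness statements of Theorem~\ref{thm:fixed} hold with $\alpha=\alpha(\cC_\pi)$.
\end{thm}
\begin{proof}
Choose $m$ with $\alpha_m(\cC_\pi)\le\alpha+\eps/2$, and take a hard instance from Lemma~\ref{lem:bounded}, say with $K$ parts. Apply Lemma~\ref{lem:clone} with $T_U=t\cdot m!/|U|$. All parts now have size $t\cdot m!$, and the optimum is unchanged. For $t=K^{\lceil1/\eta\rceil}$ the reduction is polynomial and $K\le n^\eta$.

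For the last statement, start from a $3$-Sat formula with $N$ variables. Under the UGC we get $K\le N^C$ for a constant $C$. Take $t=2^{\lceil\sqrt N\rceil}$. Then $K\le(\log_2n)^{2C}$ and the instance has size $2^{O(\sqrt N)}$. A polynomial-time algorithm would thus contradict the ETH \cite{IP01} (its randomized version, if the algorithm is randomized).
\end{proof}

\subsection{Hardness for Predicates Containing AND}

\begin{thm}\label{thm:and}
If a predicate in $\Lambda$ contains AND, then $\cC_{\rm all}$ is NP-hard to approximate within any positive constant.
\end{thm}
\begin{proof}
A part of size one forces its variable to a constant. Using such parts we can express the constraint ``$x=b$ and $x'=b'$'' for some fixed bits $b,b'$.

A Label Cover instance is a bipartite graph with a map $\sigma_{uv}\colon[L]\to[L]$ on each edge. A labeling satisfies the edge $(u,v)$ if $\sigma_{uv}$ maps the label of $u$ to the label of $v$. For every $\gamma>0$ it is NP-hard to tell satisfiable instances from those in which at most a $\gamma$ fraction of the edges can be satisfied \cite{ALMSS98,Raz98}.

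For each left vertex $u$ create a part $\{x_{u,\ell}\}_{\ell\in[L]}$ in which exactly one variable equals $b$. Do the same for each right vertex with $b'$. For each edge $(u,v)$ and each $\ell$, add the constraint ``$x_{u,\ell}=b$ and $x_{v,\sigma_{uv}(\ell)}=b'$''. Feasible assignments correspond to labelings, and the value is the number of satisfied edges.
\end{proof}

\section{Approximation Algorithm}\label{sec:algorithm}

Both algorithms reduce to Lemma~\ref{lem:bounded}, with a bound $m$ that depends only on the language, the class and the accuracy.

\subsection{Splitting Large Parts}

\begin{lemma}\label{lem:split}
Let $L\ge1$. Suppose that for some parts $U$ we are given histograms $h_1,\dots,h_t$ with sum $k_U$, such that
\[
h_{j,b}\ge L\quad\text{and}\quad\Bigl|h_{j,b}-\frac{k_{U,b}}{|U|}|h_j|\Bigr|\le1\qquad\text{whenever }k_{U,b}>0 .
\]
Form $\cF'$ by partitioning each such $U$ uniformly at random into blocks of sizes $|h_j|$, and making the $j$th block a part with histogram $h_j$. Then every feasible assignment of $\cF'$ is feasible for $\cF$, and
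\[
\E[\sdp(\cF')]\ge\bigl(1-4r/\sqrt L\bigr)\sdp(\cF).
\]
Suppose moreover that all parts have size at least $n_0$ and are split into blocks of size at most $m$. If we also delete the constraints with two variables in one block, then the factor decreases by at most $r^2m/n_0$.
\end{lemma}
\begin{proof}
The statement on feasibility is clear. Fix a uniformly random order of the variables. Given a configuration of $U$, repair it in the $j$th block as follows. For each $b$, keep the first $h_{j,b}$ variables with value $b$ and \emph{release} the others. Then give the missing values to the released variables, by some fixed rule. The configuration of each block is now a function of that of $U$. So the blocks can share the seed of $U$ in an optimal solution for $\cF$, and this gives an SDP solution for $\cF'$.

Fix a configuration of $U$ and a variable $i$ with value $b$. Condition on $i$ lying in the $j$th block, and put $h=h_{j,b}$. The number $Y$ of other variables with value $b$ in this block is hypergeometric, with $\mathbf{Var}[Y]\le\E[Y]\le h+1$. Hence $i$ is released with probability
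\[
\E\Bigl[\frac{\max(0,1+Y-h)}{1+Y}\Bigr]\le\frac{2+\E|Y-\E[Y]|}{h}\le\frac{2+\sqrt{h+1}}{h}\le\frac4{\sqrt L}.
\]
A constraint keeps its payoff if none of its variables is released, and payoffs are nonnegative. A union bound gives the first inequality. For the last statement, two given variables share a block with probability at most $m/n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Hardness is Theorem~\ref{thm:few}. Let $\eps<1/2$ and $L=\lceil(4r/\eps)^2\rceil$. Let $g$ be the least common denominator of $\pi$, so that $g$ divides the size of every part. Choose a multiple $\ell$ of $g$ with $\pi_b\ell\ge L$ whenever $\pi_b>0$. Put $m=2\ell$ and $n_0=\lceil r^2m/\eps\rceil$.

Split each part at random into blocks with proportions $\pi$, whose sizes are multiples of $g$ between $\ell$ and $2\ell$. Delete the constraints with two variables in one block. The result lies in $\cC_\pi$, and we run the algorithm of Lemma~\ref{lem:bounded} on it. By Lemma~\ref{lem:split} the expected value is at least
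\begin{equation}\label{eq:fixed}
(\alpha_m(\cC_\pi)-3\eps)\sdp(\cF).
\end{equation}
Since $\alpha_m(\cC_\pi)\ge\alpha(\cC_\pi)$, rescaling $\eps$ gives the algorithm.

For computability, take any $\cF\in\cC_\pi$, enlarge its parts by Lemma~\ref{lem:clone}, and apply \eqref{eq:fixed}. This shows that $\alpha_m(\cC_\pi)-3\eps\le\alpha(\cC_\pi)\le\alpha_m(\cC_\pi)$. The number $m$ is computable from $\eps$, and $\alpha_m(\cC_\pi)$ is computable by Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{Reducing the Size of Sparse Parts}

For the rest of this section, either $\Lambda$ is subadditive and $\cC=\cC_{\rm all}$, or $\Lambda$ is upward subadditive and $\cC=\cC_{\rm half}$.

The \emph{active value} of a part is the value that it uses less often, with ties resolved in favour of $1$. A variable is \emph{active} if it takes the active value of its part. Every configuration of $U$ has the same number $\kappa_U\le|U|/2$ of active variables. We write $P_e(S)$ for the payoff of $e$ when $S$ is the set of active variables. In both cases \eqref{eq:subadd} gives, for disjoint sets $S$ and $T$,
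\begin{equation}\label{eq:sets}
P_e(S\cup T)\le P_e(S)+\sum_{i\in T\cap e}P_e(S\cup\{i\}).
\end{equation}

\begin{thm}\label{thm:lift}
For every $\eps\in(0,1/2)$ and integer $\kappa\ge1$ there is a computable $m$ with the following property. Given $\cF\in\cC$ with $\kappa_U\le\kappa$ for all $U$, one can construct in polynomial time an instance $\cG\in\cC$ with parts of size at most $m$, such that:
\begin{itemize}
\item \emph{Completeness:} $\sdp(\cG)\ge(1-\eps)\sdp(\cF)$.
\item \emph{Soundness:} A feasible assignment of $\cG$ of value $g$ can be turned, in polynomial time, into a random feasible assignment of $\cF$ of expected value at least $g-\eps\sdp(\cG)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\delta=\eps/(2r+3)$, and let $P_{\min}$ be the least nonzero payoff in $\Lambda$. For a threshold $\tau\in(0,\delta]$ we define the following parameters, in this order. Let $Z=2^{\lceil2\kappa/\tau\rceil}$, let $Q$ be the least prime with $Q\ge Z/\delta$, and let $\gamma=\delta P_{\min}/(r\kappa Q)$. Let $d$ be the least positive integer with
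\begin{equation}\label{eq:d}
2ZQ^{d+1}\exp(-2Q^d\gamma^2/Z^2)\le\gamma/2 .
\end{equation}
Finally, let
\[
M=Q^{d+1},\qquad N=\lceil r^2(Q^d+1)^2/\delta\rceil,\qquad\tau'=\frac{\delta}{r\kappa ZMQ(NQ)^r}<\tau .
\]

\medskip\noindent\emph{Heavy and light variables.}
Each part has at most $(n+1)^\kappa$ configurations, so we can find an optimal SDP solution for $\cF$. We write $X$ for the set of active variables, which is defined within each part and under each $\mu_e$. Let $p_i=\Pr[i\in X]$.

A part is \emph{small} if $|U|<2\kappa/\tau$, and \emph{large} otherwise. A variable is \emph{heavy} if it lies in a small part or if $p_i\ge\tau$. A variable that is not heavy is \emph{light} if $p_i<\tau'$, and \emph{middle} otherwise. Let $H$ be the set of heavy variables. Since $\sum_{i\in U}p_i\le\kappa$, every part has at most $2\kappa/\tau$ heavy variables, and every large part has at least $\kappa/\tau$ variables that are not heavy.

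Consider the first $\lceil r/\delta\rceil$ terms of the sequence $\tau_0=\delta$, $\tau_{j+1}=\tau_j'$. Each variable is middle for at most one of these thresholds, and a constraint has at most $r$ variables. So for one of the thresholds, the outcomes in which a constraint has an active middle variable contribute at most $\delta\sdp(\cF)$ to the SDP value. We fix this threshold $\tau$. Define
\[
A=\sum_ew_e\E_{\mu_e}[P_e(X\cap H)],\qquad
B=\sum_ew_e\sum_{\text{light }i\in e}\E_{\mu_e}\bigl[\mathbf 1_{i\in X}\,P_e((X\cap H)\cup\{i\})\bigr].
\]
By \eqref{eq:sets},
\begin{equation}\label{eq:AB}
A+B\ge(1-\delta)\sdp(\cF).
\end{equation}

The \emph{state} of a part is its set of active heavy variables. Let $\cZ_U$ consist of the subsets $z$ of $H\cap U$ with $|z|\le\kappa_U$ if $U$ is large, and with $|z|=\kappa_U$ if $U$ is small. Then $|\cZ_U|\le Z$. For $z\in\cZ_U$ put
\[
c(z)=\kappa_U-|z|,\qquad
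\bar\mu_U(z)=\Bigl(1-\frac{|\cZ_U|}Q\Bigr)\Pr[U\text{ has state }z]+\frac1Q .
\]
For a light variable $i\in U$ and a state $z$ with $c(z)\ge1$, put
\[
\rho_z(i)=\frac{(1-\delta)\Pr[i\in X\text{ and }U\text{ has state }z]}{c(z)\bar\mu_U(z)}.
\]
In state $z$ at most $c(z)$ light variables are active. Also, $\bar\mu_U(z)$ is at least $1/Q$ and at least $(1-\delta)\Pr[U\text{ has state }z]$. Therefore
\begin{equation}\label{eq:rho}
\sum_{i}\rho_z(i)\le1\qquad\text{and}\qquad\rho_z(i)\le Q\tau' .
\end{equation}

A \emph{term} is a tuple $s=(e,i,z,y)$. Here $i\in U$ is a light variable of $e$, the state $z\in\cZ_U$ has $c(z)\ge1$, and $y$ chooses a state $y_{U'}$ for each other part $U'$ that meets $e$. We identify $y$ with the union of these states, and we require that $P(s):=P_e(z\cup y\cup\{i\})>0$. Let $\nu(s)$ be the probability under $\mu_e$ that $i\in X$ and the states are $z$ and $y$. Let
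\[
\theta(s)=\frac{(1-\delta)\nu(s)}{c(z)\bar\mu_U(z)} .
\]
Then
\begin{equation}\label{eq:theta}
B=\sum_sw_e\nu(s)P(s),\qquad\sum_y\theta(e,i,z,y)\le\rho_z(i),\qquad c(z)\theta(s)\le Q\nu(s).
\end{equation}

\medskip\noindent\emph{The instance $\cG$.}
Let $\F$ be the field with $Q$ elements, and fix an injection $\code\colon\cZ_U\to\F$ for each part. A \emph{literal} is a pair $\ell=(u,b)\in[N]\times\F$ with \emph{index} $u$. It stands for the expression $\xi_u-b$ in a hidden variable $\xi_u\in\F$. We write $\ell+b'$ for $(u,b+b')$. A \emph{list} $\lambda$ has one literal $\lambda_t$ for each $t\in\F^d$. A \emph{label} is one of the $M$ affine functions $a\colon\F^d\to\F$. Let $\Omega$ be the set of pairs $\omega=(\lambda,\ell)$ of a list and a literal.

For each part $U$ and each $\omega\in\Omega$, the instance $\cG$ has a part $U^\omega$. It contains a copy of each heavy variable of $U$. It also contains a \emph{filler} $f^\omega(z,j,a)$ for each $z\in\cZ_U$, each $1\le j\le c(z)$ and each label $a$. Exactly $\kappa_U$ of its variables must take the active value of $U$, and we call these variables active. Empty parts are discarded. For each variable $i$ that is not heavy, $\cG$ also has a part $\{i^0\}$ which forces $i^0$ to the value that $i$ takes when inactive.

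If $U$ is small, then $U^\omega$ is a copy of $U$. If $U$ is large, then the state $\emptyset$ alone contributes $\kappa_UM\ge2\kappa_U$ fillers. So $\cG\in\cC$, and its parts have size at most $2\kappa/\tau+Z\kappa M$. We let $m$ be the largest such bound over the candidate thresholds.

The constraints are generated by two random procedures. Each outcome gives a constraint, whose weight is its probability times the stated total weight.
\begin{itemize}
\item \emph{Type 1.} For each $e$, with total weight $w_e$: choose independent uniform $\omega_U\in\Omega$ for the parts $U$ that meet $e$. Apply $P_e$, replacing each heavy variable by its copy in the chosen part $U^{\omega_U}$, and each other variable $i$ by $i^0$.
\item \emph{Type 2.} For each term $s=(e,i,z,y)$ with $i\in U$ and each $1\le j\le c(z)$, with total weight $w_eM\theta(s)$: choose a uniform $\omega_U=(\lambda,\ell)$ and a uniform label $a$. For each other part $U'$ that meets $e$, independently choose a uniform list $\lambda'$ and a uniform $t\in\F^d$, and set
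\[
\omega_{U'}=\bigl(\lambda',\ \lambda_t+a(t)-\code(y_{U'})\bigr).
\]
Apply $P_e$ as in Type 1, except that $i$ is replaced by $f^{\omega_U}(z,j,a)$.
\end{itemize}
Each procedure draws at most $r(Q^d+1)$ indices independently from $[N]$. We delete the outcomes in which two of them coincide. By the choice of $N$, this happens with probability at most $\delta$. Since $\Omega$ has constant size, the construction takes polynomial time.

\medskip\noindent\emph{Completeness.}
The parts $\{i^0\}$ get constant seeds. So do the parts $U^\omega$ in which $\omega$ has a repeated index, as they occur in no constraint. For any other $\omega=(\lambda,\ell)$, with $\ell=(u,b)$, the seed of $U^\omega$ has three independent components: the seed $X_U$, a uniform label $a^*$, and a uniform $\xi_u\in\F$. The label determines the hidden variables of the list, by the rule that $\lambda_t$ evaluates to $a^*(t)$.

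If $\ell$ evaluates to $\code(z)$ for some $z\in\cZ_U$, then $U^\omega$ takes the state $z$, and we say that it is \emph{overridden}. Otherwise it takes the state given by $X_U$. Thus it takes the state $z$ with probability $\bar\mu_U(z)$, independently of $a^*$. In state $z$, the active variables are the copies of $z$ and the fillers $f^\omega(z,j,a^*)$ for $1\le j\le c(z)$. This is a configuration.

For a constraint of $\cG$ that comes from $e$, we couple the $X_U$ according to $\mu_e$ and take the other components to be independent, with one exception. In Type 2, the literal of $\omega_{U'}$ has the same index as $\lambda_t$, and its hidden variable is the one determined by the label of $\lambda$. The marginals are correct, because $a^*(t)$ is uniform.

We now define the vectors. Fix an orthonormal basis $1,\chi_1,\dots,\chi_{Q-1}$ of the real functions on $\F$, under the uniform measure. Give the function $\chi_k(\xi_u)$ the \emph{symbol} $(u,k)$. The values $a^*(t)$ are uniform and pairwise independent. Hence the functions $\chi_k(\xi_u)$, for $u$ an index of $\lambda$, are orthonormal functions of $a^*$ with mean zero. Extend them to an orthonormal basis of all mean-zero functions of $a^*$, and give the new functions symbols that are private to $\lambda$.

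The products of at most one of these basis functions with at most one $\chi_k(\xi_u)$, where $u$ is the index of $\ell$, form an orthonormal basis of the functions of $(a^*,\xi_u)$. Let $\Psi_\omega$ map each such product to a unit vector $e_S$, where $S$ is its set of symbols and the $e_S$ are orthonormal. The map for $U^\omega$ is $\Phi_U\otimes\Psi_\omega$, and the new unit vector is $v_0\otimes e_\emptyset$.

Condition \eqref{eq:sdp} holds for the maps $\Phi_U$, so it suffices to check it for the maps $\Psi_\omega$. That is, two basis products from different parts in one constraint must have correlation $1$ if their symbol sets are equal, and $0$ otherwise. There are three cases.
\begin{itemize}
\item In Type 1 the two parts are independent and share no symbols.
\item In Type 2, consider $\omega_U$ and some $\omega_{U'}$. The literal of $\omega_U$ and the label of $\omega_{U'}$ are each independent of everything else, and their symbols do not occur on the other side. So we may assume that neither contributes a factor. Each of the two products is then the constant $1$ or a basis function of the label of $\lambda$, and the claim follows from orthonormality.
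\item In Type 2, consider $\omega_{U'}$ and $\omega_{U''}$. As before, we may assume that their labels contribute no factor. Their hidden variables are equal if their indices are equal, and are independent otherwise, by pairwise independence. This gives the claim.
\end{itemize}

It remains to bound the value. In a constraint of Type 1, with probability at least $(1-\delta)^r$ no part is overridden, independently of the $X_U$. Allowing for the deleted outcomes, Type 1 contributes at least $(1-\delta)^{r+1}A$.

In a constraint of Type 2, the part $U^{\omega_U}$ has state $z$ and label $a^*=a$ with probability $\bar\mu_U(z)/M$. In that case the filler is active. Moreover, the literal of each $\omega_{U'}$ evaluates to $\code(y_{U'})$, so the other parts are overridden to $y$, and the payoff is $P(s)$. Summing over $j$ and $s$, Type 2 contributes at least
\[
(1-\delta)\sum_sc(z)\,w_eM\theta(s)\,\frac{\bar\mu_U(z)}M\,P(s)=(1-\delta)^2B .
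\]
Therefore
\begin{equation}\label{eq:complete}
\sdp(\cG)\ge(1-\delta)^{r+1}(A+B).
\end{equation}
Together with \eqref{eq:AB}, this proves completeness. It also shows that $B\le2\sdp(\cG)$.

\medskip\noindent\emph{Soundness.}
Fix a feasible assignment of $\cG$ of value $g$. Choose independent uniform $\omega_U\in\Omega$ for all parts $U$ of $\cF$, and let $S$ be the set of heavy variables whose copies in the parts $U^{\omega_U}$ are active. Each active filler $f^{\omega_U}(z,j,a)$ independently \emph{selects} the light variable $i\in U$ with probability $\rho_z(i)$, and selects nothing with the remaining probability. In each large part, we also choose a uniformly random \emph{reserve} of $\kappa$ variables that are not heavy.

We activate $S$ and the selected variables. We then activate further variables from the reserves until each part $U$ has exactly $\kappa_U$ active variables. The result is feasible.

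Let $n_U(z,j)\le\kappa$ be the number of labels $a$ for which $f^{\omega_U}(z,j,a)$ is active. Define
\[
A'=\sum_ew_e\E[P_e(S)],\qquad
B'=\sum_ew_e\sum_{\text{light }i\in e}\ \sum_{z,j}\rho_z(i)\E\bigl[n_U(z,j)\,P_e(S\cup\{i\})\bigr],
\]
where $U$ is the part that contains $i$.

Condition on all $\omega_U$. By \eqref{eq:rho}, a given variable is selected with probability at most $\kappa Q\tau'\le\delta$. It lies in a reserve with probability at most $\tau\le\delta$. Now fix a constraint $e$. With probability at least $1-2r\delta$, no variable of $e$ is selected or in a reserve, and then the payoff is $P_e(S)$. Next fix an active filler with first coordinate $z$, and a light variable $i\in e$ of its part. With probability at least $(1-2r\delta)\rho_z(i)$, this filler selects $i$, no other filler selects a variable of $e$, and no variable of $e$ is in a reserve. The payoff is then $P_e(S\cup\{i\})$. All these events are disjoint, so the expected value of our assignment is at least
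\begin{equation}\label{eq:decode}
(1-2r\delta)(A'+B').
\end{equation}

We now bound $g$ from above. For this purpose we may restore the deleted outcomes. Type 1 then contributes exactly $A'$. We divide the contribution of Type 2 according to whether the filler is active.

If the filler is inactive, then the payoff is that of the Type 1 constraint on the same parts. The joint law of the chosen elements of $\Omega$ has density at most $(NQ)^r$ with respect to the uniform law, since there are only $NQ$ literals. By \eqref{eq:rho} and \eqref{eq:theta}, the total Type 2 weight that comes from $e$ is at most $w_e\,rZ\kappa MQ\tau'$. By the choice of $\tau'$, the inactive case contributes at most $\delta A'$.

For the active case, fix a term $s$ and an index $j$. Given $\omega_U=(\lambda,\ell)$ and $a$, the states of the other chosen parts are independent. Let $D_{U'}(\lambda,a)$ be the conditional law of the state of the chosen copy of $U'$. Let $D_{U'}$ be the law of the state of a uniformly random copy of $U'$.

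For fixed $a$ and uniform $\lambda$, the $Q^d$ literals $\lambda_t+a(t)-\code(y_{U'})$ are independent and uniform. So $D_{U'}(\lambda,a)$ is an average of $Q^d$ independent random probability vectors, each with mean $D_{U'}$. Apply Hoeffding's inequality, and take a union bound over the $M$ labels and the at most $Z$ states. By \eqref{eq:d}, with probability at least $1-\gamma/2$ all entries are within $\gamma/Z$ of their means, for all labels simultaneously. Thus
\[
\E_\lambda\Bigl[\max_a\,d_{\rm TV}\bigl(D_{U'}(\lambda,a),D_{U'}\bigr)\Bigr]\le\gamma .
\]
The factor $M$ in the total weight turns the average over $a$ into a sum, and at most $\kappa$ labels have an active filler. Replacing each $D_{U'}(\lambda,a)$ by $D_{U'}$, we see that the active case for $(s,j)$ contributes at most
\[
w_e\theta(s)\Bigl(\E\bigl[n_U(z,j)\,P_e(S\cup\{i\})\bigr]+\kappa r\gamma\Bigr).
\]
By \eqref{eq:theta}, the sum of these bounds over $s$ and $j$ is at most
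\[
B'+\kappa r\gamma Q\sum_sw_e\nu(s)\le B'+\kappa r\gamma QB/P_{\min}=B'+\delta B .
\]

Altogether $g\le(1+\delta)(A'+B')+\delta B$. We also have $g\le\sdp(\cG)$ and $B\le2\sdp(\cG)$. Hence \eqref{eq:decode} is at least $g-(2r+3)\delta\sdp(\cG)=g-\eps\sdp(\cG)$.
\end{proof}

\subsection{Tight Ratios for Arbitrary Cardinalities}

We first check that the ratio is positive.

\begin{lemma}\label{lem:positive}
We have $\alpha(\cC)\ge2^{-4r^2}/(r+1)$.
\end{lemma}
\begin{proof}
Take an optimal SDP solution, let $p_i$ be the probability that $i$ is active, and round the parts independently. A part with $|U|<4r$ gets a uniformly random configuration, so each configuration has probability at least $2^{-4r}$. For any other part, sample a configuration from the SDP solution and keep each active variable with probability $1/2$. Then activate uniformly random further variables until $\kappa_U$ are active.

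Fix a constraint $e$ and a part $U$ of the second kind. Since $\kappa_U\le|U|/2$ and $r\le|U|/4$, the last step avoids all variables of $e$ with probability at least $4^{-r}$. So $e\cap U$ has no active variable with probability at least $8^{-r}$. Likewise, its only active variable is a given $i$ with probability at least $8^{-r}p_i$.

Let $S$ range over the possible sets of active variables in the parts of the first kind. Put $M_0=\max_SP_e(S)$. For $i\in e$ in a part of the second kind, put $M_i=p_i\max_SP_e(S\cup\{i\})$. By \eqref{eq:sets}, the SDP payoff of $e$ is at most $M_0+\sum_iM_i$. At most $r$ parts meet $e$, so the expected rounded payoff is at least $2^{-4r^2}$ times each of these at most $r+1$ numbers.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:boolean} and \ref{thm:submodular}]
The first case of Theorem~\ref{thm:boolean} is Theorem~\ref{thm:and}. In the remaining cases, Lemma~\ref{lem:subadd} puts us in the setting of this section. Let $\alpha=\alpha(\cC)$. It is positive by Lemma~\ref{lem:positive}, and hardness follows from Lemma~\ref{lem:bounded}.

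Let $\eps<1/2$ and $L=\lceil(4r/\eps)^2\rceil$. For each part with $\kappa_U>2L$, write $\kappa_U$ as a sum of integers $k_j\in[L,2L]$. Round each number $k_j|U|/\kappa_U$ up or down to an integer $n_j$, so that $\sum_jn_j=|U|$. Then $n_j\ge2k_j$, and blocks of size $n_j$ with $k_j$ active variables satisfy the hypotheses of Lemma~\ref{lem:split}. That lemma gives a random $\cF'\in\cC$, with at most $2L$ active variables in each part, such that $\E[\sdp(\cF')]\ge(1-\eps)\sdp(\cF)$.

Apply Theorem~\ref{thm:lift} to $\cF'$ with $\kappa=2L$. Run the algorithm of Lemma~\ref{lem:bounded} on the resulting instance $\cG$, and convert the answer back. We obtain a feasible assignment of $\cF$ of expected value at least
\[
(\alpha_m(\cC)-2\eps)\E[\sdp(\cG)],\qquad\text{where}\quad\E[\sdp(\cG)]\ge(1-\eps)^2\sdp(\cF).
\]
So the expected value is at least $(\alpha_m(\cC)-4\eps)\sdp(\cF)$, which is at least $(\alpha-4\eps)\opt(\cF)$. As this holds for every $\cF\in\cC$, we also get $\alpha_m(\cC)-4\eps\le\alpha\le\alpha_m(\cC)$. Hence $\alpha$ is computable.
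\end{proof}

\section{Conclusion and Some Open Questions}\label{sec:conclusion}

We have shown that, under the UGC, one SDP determines the approximability of every Max-CSP with many large cardinality constraints of fixed proportions. The same SDP settles Boolean predicates under arbitrary disjoint cardinality constraints.

The main open question is still that of a single constraint, as posed in \cite{RT12,AS19}. Our hard instances do not answer it. If their parts are merged, then a solution may use too many ones in some parts and too few in others, and the soundness proof fails. Raghavendra and Tan describe the same obstacle for Max-Bisection. The number of constraints can also change the answer. For example, Max-Di-Cut with one constraint has a $1/2$-approximation algorithm \cite{AHS01}, whereas Theorem~\ref{thm:boolean} rules out every constant when many are allowed.

It would also be good to extend Theorem~\ref{thm:boolean} to larger domains, and to real-valued payoffs that are not subadditive. For such payoffs, outcomes in which several light variables are active together can matter, and our gadget does not reproduce them. Finally, we do not know closed forms for the ratios, even for Max-Cut with each part bisected.

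\end{document}
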